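\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\title{Wave damping on the torus without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datchev, Kleinhenz and Prouff bounded the energy of damped waves on the two-torus in terms of the order of contact between the damped set and the undamped geodesics. We give a short proof of their theorem. Plancherel's theorem and an observation about lattice points near a circle replace the normal form, and one convolution identity replaces the one-dimensional resolvent estimates. The damping need not be differentiable.
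\end{abstract}

\maketitle

\section{Introduction}

Let $W\ge0$ be a continuous function on $\T^2=\R^2/\Z^2$ with $W\not\equiv0$. Put $\omega=\{W>0\}$ and $d(z)=\dist(z,\T^2\setminus\omega)$. We ask for which $\alpha>0$ all solutions of
\[
(\p_t^2-\Delta+W\p_t)u=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1)\in H^2(\T^2)\times H^1(\T^2),
\]
obey
\begin{equation}\label{e:decay}
\int_{\T^2}|\nabla u|^2+|\p_tu|^2\,dz\lesssim t^{-2\alpha}\big(\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2\big),\qquad t\ge1.
\end{equation}
Two model cases show the role played by the shape of $\omega$.

\begin{theorem}\label{t:model}
Suppose that $\overline\omega$ lies in the open unit square and that $W\simeq d^\beta$ on $\T^2$ for some $\beta\ge4$. Then \eqref{e:decay} holds with
\begin{enumerate}
\item[(A)] $\alpha=1-\frac1{\beta+\frac12+3}$ if $\omega$ is a disk;
\item[(B)] $\alpha=1-\frac1{\beta+1+3}$ if $\omega$ is a convex polygon whose sides have irrational slopes.
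\end{enumerate}
\end{theorem}

For $\beta\ge9$ and sufficiently regular $W$, case (A) is due to Sun \cite{Sun23} and case (B) to Datchev, Kleinhenz and Prouff \cite{DKP25}. Both are instances of the main theorem of \cite{DKP25}, which we restate with weaker hypotheses as Theorem \ref{t:main}. Our purpose is to prove that theorem by elementary means.

\subsection{Background}

Anantharaman and L\'eautaud \cite{AL14} showed that \eqref{e:decay} always holds with $\alpha=1/2$, and that it fails for $\alpha>1$ if some geodesic misses $\overline\omega$. For a damping that depends on one variable and grows like $d^\beta$ from the edge of an undamped strip, the optimal exponent is $1-\frac1{\beta+3}$ \cite{Kle19,DK20}. If the strip collapses to a geodesic, it is $1+\frac2\beta$ \cite{LL17}.

Sun \cite{Sun23} treated strictly convex $\omega$ by replacing $W$ with its averages along closed geodesics, using semiclassical measures and a normal form. Kleinhenz \cite{Kle25} extended this to a general averaging theorem. The proof in \cite{DKP25} applies that theorem, glues together the resolvent estimates of \cite{DK20} and \cite{LL17}, and computes the rate at which the averages vanish. Achammer and Kleinhenz \cite{AK26} have since simplified the normal form in the construction of quasimodes, which gives lower bounds. For the upper bound they rely on \cite{Kle25,DKP25}.

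We keep the plan of reducing to averages, but use none of these estimates. The one substantial result we quote is the equivalence between \eqref{e:decay} and a resolvent bound \cite{BT10,AL14}.

\subsection{Definitions, notation and main results}

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on $W$, but never on the spectral parameters $\lambda$ and $E$ below. Norms without a subscript are $L^2$ norms. The next two definitions are from \cite{DKP25}.

\begin{definition}[Glancing lines]
A geodesic $L$ is \emph{glancing} if it meets $\p\omega$ but not $\omega$. It is \emph{one-sided} if, on one of its sides, all sufficiently close parallel geodesics also miss $\omega$. Otherwise it is \emph{two-sided}. We denote the sets of one-sided and two-sided glancing lines by $\Lc_1$ and $\Lc_2$, and the set of directions of glancing lines by $\Vc\subset\mathbb S^1$.
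\end{definition}

Call $v\in\mathbb S^1$ \emph{rational} if $Tv\in\Z^2$ for some $T>0$, and let $T=T_v$ be the least such number. A geodesic with this direction passes within $1/(2T)$ of every point, while a geodesic with irrational direction is dense. Since $\omega$ contains a disk, $\Vc$ is a finite set of rational directions. We assume $\Vc\ne\varnothing$, since otherwise the energy decays exponentially \cite{RT75}.

\begin{definition}[Order]\label{d:order}
Let $L$ be glancing and $\eta>0$. A point $p\in L\cap\p\omega$ has \emph{order} $\eta$ (relative to $L$) if there are affine coordinates $(x,y)$ centered at $p$, in which $L=\{x=0\}$, and constants $C_{out}>C_{in}>1$, such that the following holds near $p$. First,
\[
\Fc:=\{x>0,\ y>0,\ C_{in}^{-1}y^\eta\le x\le C_{in}y^\eta\}\ \subset\ \omega\ \subset\ \{|y|^\eta\le C_{out}|x|\}.
\]
Second, either $\omega\subset\{x\ge0\}$, or $\omega$ contains the image of $\Fc$ under one of the two maps $(x,y)\mapsto(-x,\pm y)$.
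\end{definition}

This is \cite[Definition 1.7]{DKP25}, except that we leave the point $p\notin\omega$ out of $\Fc$. Our only regularity assumption, beyond continuity, is
\begin{equation}\label{e:temp}
W(z)\lesssim W(z+w)+|w|^4,\qquad z\in\T^2,\ w\in\R^2.
\end{equation}
It holds whenever $W^{1/4}$ is comparable to a Lipschitz function.

\begin{theorem}\label{t:main}
Let $W$ satisfy \eqref{e:temp}. Assume that to each $v\in\Vc$ there correspond numbers $\beta_v,\gamma_v$ with the following property. For every glancing line $L$ with direction $v$ and every $p\in L\cap\p\omega$, there are $\eta>0$ and $\beta\ge4$ such that $p$ has order $\eta$, $W\simeq d^\beta$ near $p$, and
\[
\frac{\beta}{\min(\eta,1)}+\frac1\eta=\begin{cases}\beta_v&\text{if }L\in\Lc_1,\\ \gamma_v&\text{if }L\in\Lc_2.\end{cases}
\]
\begin{enumerate}
\item If $\Lc_1\neq\varnothing$, then \eqref{e:decay} holds with $\alpha=1-\frac1{\beta'+3}$, where $\beta'$ is the minimum of $\beta_v$ over the directions of one-sided glancing lines.
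\item If $\Lc_1=\varnothing$, then \eqref{e:decay} holds with $\alpha=1+\frac2{\gamma'}$, where $\gamma'=\max_{v\in\Vc}\gamma_v$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Theorem \ref{t:main} contains \cite[Theorem 1.13]{DKP25}, which assumes $\beta\ge9$, $W\in W^{9,\infty}$, and $|\p^\nu W|\lesssim W^{1-|\nu|/4}$ for $|\nu|\le2$. Indeed, the bound for $|\nu|=1$ makes $(W+\varepsilon)^{1/4}$ Lipschitz uniformly in $\varepsilon>0$, and this gives \eqref{e:temp}.
\item In Theorem \ref{t:model}, $d^{\beta/4}$ is Lipschitz and the horizontal glancing lines are one-sided. A glancing line touches the disk at points of order $2$. It touches the polygon only at vertices, which have order $1$. So Theorem \ref{t:model} follows from Theorem \ref{t:main}.
\end{enumerate}
\end{remark}

We now describe the proof. Instead of a resolvent bound we prove a weighted inequality for the \emph{undamped} operator $-\Delta-\lambda^2$. Since $W$ appears only as a weight, localizing the frequency to disks of radius $\lambda^{1/3}$ produces no commutators. In one such disk, the lattice points near the circle $|k|=\lambda$ are either far apart or on a single line. In the first case $W$ acts like its mean. In the second it acts like its average along one direction, and Cauchy--Schwarz reduces the inequality to one dimension.

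Several of these devices have a history. Inequalities for the undamped operator, known as Hautus tests, were applied to damped waves in \cite{AL14,CPSST23}. Our localization is the short-time Fourier transform \cite{Gro01}. Gaps and clusters of lattice points are used for Schr\"odinger observability in \cite{Jaf90,BZh25}. The closest argument we know is that of Deng \cite{Den26}, who expands the symbol about a lattice point and reaches a one-dimensional equation with averaged damping. He does so in a weak limit, to obtain an $o(\lambda)$ resolvent bound for all bounded dampings. Finally, the length scale used in Section \ref{s:1d} is the one found in \cite{LL17,DK20}.

\section{Reduction to averaging}

Put $H=-\Delta-\lambda^2$. By \cite[Theorem 2.4]{BT10}, in the form given in \cite[Proposition 2.4]{AL14}, \eqref{e:decay} holds for a given $\alpha>0$ if and only if
\begin{equation}\label{e:res}
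\|(H+i\lambda W)^{-1}\|_{L^2\to L^2}\lesssim\lambda^{\frac1\alpha-1}\qquad\text{for all large }\lambda>0.
\end{equation}
That result requires that no eigenfunction of $\Delta$ vanish on $\omega$, which is true because the eigenfunctions are trigonometric polynomials. Negative $\lambda$ are covered by complex conjugation.

For rational $v$, let $v^\perp$ be its rotation by $\pi/2$ and write $z=sv^\perp+tv$. Functions on $\T^2$ are then $T$-periodic in $s$ and $t$, with $T=T_v$, and $\int_{\T^2}dz=T^{-2}\int_0^T\!\int_0^Tdt\,ds$. The average of $W$ along $v$ is
\[
A_vW(s)=\frac1T\int_0^TW(sv^\perp+tv)\,dt,\qquad s\in\R/T\Z.
\]

Fix an exponent $\mu$ with $|\mu|<1/3$, and set $M=\lambda^\mu$. For $u$ on $\T^2$, and for $\phi$ and $a\ge0$ on $\R/T\Z$ and $E\in\R$, define
\[
Q(u)=\int_{\T^2}\lambda W|u|^2+\frac{|Hu|^2}{\lambda W+M^{-1}}\,dz,\qquad
Q_a(\phi)=\int_0^T\lambda a|\phi|^2+\frac{|\phi''+E\phi|^2}{\lambda a+M^{-1}}\,ds.
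\]
We say that $a$ is \emph{admissible} if, for all large $\lambda$,
\[
\|\phi\|^2\lesssim MQ_a(\phi)\qquad\text{for all }E\in\R\text{ and }\phi\in C^\infty(\R/T\Z).
\]
The constant and the threshold for $\lambda$ may depend on $a$. Our first proposition takes the place of the normal form.

\begin{proposition}\label{p:avg}
Suppose that $W$ satisfies \eqref{e:temp} and that $A_vW$ is admissible for every rational $v$. Then $\|u\|^2\lesssim MQ(u)$ for all large $\lambda$ and all $u\in H^2(\T^2)$.
\end{proposition}

The second takes the place of the estimates of \cite{DK20} and \cite{LL17}.

\begin{proposition}\label{p:1d}
Let $a\ge0$ be continuous on $\R/T\Z$, with $a\not\equiv0$. Suppose that $\{a=0\}$ has finitely many components $Z_j$ (possibly none), and that $a\simeq\dist(\cdot,Z_j)^{\sigma_j}$ near $Z_j$, where $\sigma_j>0$. If
\[
\mu\ge\frac1{\sigma_j+2}\ \text{ when $Z_j$ has positive length},\qquad
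\mu\ge-\frac2{\sigma_j+2}\ \text{ when $Z_j$ is a point},
\]
then $a$ is admissible.
\end{proposition}

The third is \cite[Proposition 2.4]{DKP25}, for which we give a shorter proof.

\begin{proposition}\label{p:geom}
Under the hypotheses of Theorem \ref{t:main}, let $v$ be rational and $a=A_vW$. Then $\{a=0\}$ has finitely many components. If a component $Z$ has positive length, then $v$ is the direction of a line in $\Lc_1$ and $a\simeq\dist(\cdot,Z)^{\beta_v}$ near $Z$. If $Z$ is a point, then $v$ is the direction of a line in $\Lc_2$ and $a\simeq\dist(\cdot,Z)^{\gamma_v}$ near $Z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\mu=\frac1{\beta'+2}$ in case (1) and $\mu=-\frac2{\gamma'+2}$ in case (2). In both cases $\mu=\frac1\alpha-1$. Also $|\mu|<1/3$, because $\beta'>4$ and $\gamma'>4$ respectively. By Propositions \ref{p:geom} and \ref{p:1d} every $A_vW$ is admissible, so Proposition \ref{p:avg} applies.

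Let $u\in H^2(\T^2)$ and $f=(H+i\lambda W)u$. Then
\[
\int\lambda W|u|^2=\operatorname{Im}\int f\bar u\le\|f\|\|u\|,\qquad
\frac{|Hu|^2}{\lambda W+M^{-1}}\le2M|f|^2+2\lambda W|u|^2.
\]
Hence $\|u\|^2\lesssim MQ(u)\lesssim M\|f\|\|u\|+M^2\|f\|^2$, which gives $\|u\|\lesssim M\|f\|$. The operator $H+i\lambda W\colon H^2\to L^2$ is a compact perturbation of $1-\Delta$, so being injective it is invertible. This proves \eqref{e:res}.
\end{proof}

\section{Proof of the averaging estimate, Proposition \ref{p:avg}}

The operator $H$ multiplies $e^{ik\cdot z}$, $k\in2\pi\Z^2$, by $h(k)=|k|^2-\lambda^2$. Set
\[
N=\lambda^{1/3},\qquad K=(\lambda/M)^{1/2}.
\]
The condition $|\mu|<1/3$ gives
\begin{equation}\label{e:scales}
KN+N^2=o(\lambda),\qquad \lambda N^{-4}=o(M^{-1}).
\end{equation}
Since $W$ is bounded and $M^{-1}\le\lambda$, we also have
\begin{equation}\label{e:crude}
\|Hu\|^2\lesssim\lambda Q(u).
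\end{equation}

Let $c_0=\int W>0$. Choose a Fej\'er mean $W_R$ of $W$, with frequencies in $\{|k|\le R\}$, such that $\|W-W_R\|_{L^\infty}\le c_0/2$. If distinct frequencies of a trigonometric polynomial $g$ are more than $R$ apart, then $\int W_R|g|^2=c_0\|g\|^2$, and therefore
\begin{equation}\label{e:gap}
\int W|g|^2\ge\frac{c_0}2\|g\|^2.
\end{equation}

\medskip
\noindent 1) We first prove the proposition when the set $S$ of frequencies of $u$ lies in a disk of radius $N$. The constants will not depend on the disk. Let $S_0=\{k\in S:|h(k)|\le K\}$.

\medskip
\noindent 1a) Suppose that distinct points of $S_0$ are more than $R$ apart. Write $u=g+r$, where $g$ is the part of $u$ with frequencies in $S_0$. By \eqref{e:crude},
\[
\|r\|^2\le K^{-2}\|Hu\|^2\lesssim MQ(u).
\]
By \eqref{e:gap},
\[
\|g\|^2\lesssim\int W|u|^2+\|r\|^2\lesssim(\lambda^{-1}+M)Q(u)\lesssim MQ(u).
\]

\medskip
\noindent 1b) Otherwise $S_0$ contains points $k_0$ and $k_0+m$ with $0<|m|\le R$. Define $v$ by $v^\perp=m/|m|$. This direction is rational and belongs to a finite set independent of $\lambda$, so constants may depend on it. Put $n=k_0\cdot v$.

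From $|2k_0\cdot m+|m|^2|=|h(k_0+m)-h(k_0)|\le2K$ we get $k_0\cdot v^\perp=O(K)$. Thus $n^2=\lambda^2+O(K^2)$, and $|n|\ge\lambda/2$ for large $\lambda$. Every point of $S$ has the form $k_0+q$ with $|q|\le2N$, and by \eqref{e:scales},
\[
h(k_0+q)=h(k_0)+2k_0\cdot q+|q|^2=2n\,(q\cdot v)+O(KN+N^2)=2n\,(q\cdot v)+o(\lambda).
\]
Since $q\cdot v\in\frac{2\pi}T\Z$, it follows that $|h(k)|\gtrsim\lambda$ for all $k\in S$ off the line $\{k\cdot v=n\}$. Write $u=g+r$, where $g$ is now the part of $u$ with frequencies on this line. By \eqref{e:crude},
\begin{equation}\label{e:rest}
\|r\|^2\lesssim\lambda^{-2}\|Hu\|^2\lesssim\lambda^{-1}Q(u).
\end{equation}

In the coordinates $(s,t)$, and with $E=\lambda^2-n^2$, we have
\[
g=e^{int}\phi(s),\qquad \phi(s)=\frac1T\int_0^Te^{-int}u\,dt,\qquad \phi''+E\phi=-\frac1T\int_0^Te^{-int}Hu\,dt.
\]
Let $a=A_vW$. Because $|g|$ does not depend on $t$, \eqref{e:rest} gives
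\[
\frac1T\int_0^T\lambda a|\phi|^2\,ds=\int_{\T^2}\lambda W|g|^2\lesssim\int_{\T^2}\lambda W|u|^2+\lambda\|r\|^2\lesssim Q(u).
\]
For each $s$, the Cauchy--Schwarz inequality in $t$ gives
\[
|\phi''+E\phi|^2\le(\lambda a+M^{-1})\,\frac1T\int_0^T\frac{|Hu|^2}{\lambda W+M^{-1}}\,dt.
\]
Together these show that $Q_a(\phi)\lesssim Q(u)$. As $a$ is admissible, $\|g\|^2\lesssim MQ(u)$. Adding \eqref{e:rest} completes step 1.

\medskip
\noindent 2) We now remove the restriction on the frequencies. By density we may take $u$ smooth. Fix a Schwartz function $\kappa$ on $\R^2$ with $\|\kappa\|=1$ and with Fourier transform supported in the unit disk. For $\zeta\in\R^2$, let
\[
u_\zeta(z)=\frac1{2\pi}\int_{\R^2}e^{i\zeta\cdot w}N\kappa(Nw)\,u(z-w)\,dw.
\]
The map $u\mapsto u_\zeta$ is the Fourier multiplier with symbol $(2\pi N)^{-1}\hat\kappa((k-\zeta)/N)$. Hence it commutes with $H$, and step 1 applies to each $u_\zeta$. Plancherel's theorem in $\zeta$ gives
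\[
\int_{\R^2}|u_\zeta(z)|^2\,d\zeta=\int_{\R^2}|\kappa(w)|^2\,|u(z-w/N)|^2\,dw.
\]
So for any continuous weight $b\ge0$ on $\T^2$,
\begin{equation}\label{e:planch}
\int_{\R^2}\int_{\T^2}b\,|u_\zeta|^2\,dz\,d\zeta=\int_{\T^2}\tilde b\,|u|^2\,dz,\qquad
\tilde b(z):=\int_{\R^2}|\kappa(w)|^2\,b(z+w/N)\,dw,
\end{equation}
and the same is true with $Hu$ in place of $u$.

We use three weights. If $b=1$, then $\tilde b=1$. If $b=\lambda W$, then $\tilde b\lesssim\lambda W+\lambda N^{-4}$ by \eqref{e:temp}. If $b=(\lambda W+M^{-1})^{-1}$, then $\tilde b\lesssim b$, because \eqref{e:temp} and \eqref{e:scales} imply
\[
\lambda W(z)+M^{-1}\lesssim(1+|w|^4)\big(\lambda W(z+w/N)+M^{-1}\big).
\]
Step 1 and \eqref{e:planch} now yield
\[
\|u\|^2=\int_{\R^2}\|u_\zeta\|^2\,d\zeta\lesssim M\int_{\R^2}Q(u_\zeta)\,d\zeta\lesssim MQ(u)+M\lambda N^{-4}\|u\|^2.
\]
By \eqref{e:scales}, the last term can be absorbed when $\lambda$ is large. \qed

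\section{Proof of the one-dimensional estimate, Proposition \ref{p:1d}}\label{s:1d}

\noindent 1) Fix a component $Z=Z_j$, and let $\delta=\delta_j=\lambda^{-1/(\sigma_j+2)}$. Put
\[
I=\{s:\dist(s,Z)\le2\delta\},\qquad J=\{s:\delta\le\dist(s,Z)\le2\delta\}.
\]
For large $\lambda$ we may regard $I$ as an interval in $\R$, of length $\ell=|Z|+4\delta$. We have $\ell\simeq1$ if $Z$ has positive length, and $\ell=4\delta$ if $Z$ is a point. In either case the hypothesis on $\mu$ gives
\begin{equation}\label{e:ell}
\delta^2\le\ell^3/\delta\lesssim M.
\end{equation}
By the choice of $\delta$, we have $\lambda a\simeq\delta^{-2}$ on $J$, and
\[
\int_I(\lambda a+M^{-1})\,ds\lesssim\delta^{-1}+\ell M^{-1}\lesssim\delta^{-1}.
\]
Let $f=\phi''+E\phi$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:L1}
\int_I|f|\lesssim\delta^{-1/2}Q_a(\phi)^{1/2},\qquad\int_J|\phi|\lesssim\delta^{3/2}Q_a(\phi)^{1/2}.
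\end{equation}

\medskip
\noindent 2) Write $E=\xi^2$ with $\operatorname{Im}\xi\ge0$, and define
\[
G(s)=\frac{\sin(\xi|s|)}{2\xi}\quad\text{if }|\xi|\ell\le1,\qquad
G(s)=\frac{e^{i\xi|s|}}{2i\xi}\quad\text{if }|\xi|\ell>1,
\]
with $G(s)=|s|/2$ if $\xi=0$. Then $G$ is a fundamental solution of $\p_s^2+E$ on $\R$. On $[-\ell,\ell]$ it satisfies $|G|\lesssim\ell$ and $|G'|\lesssim1$, uniformly in $E$.

Choose a smooth $\chi$ supported in $I$ and equal to $1$ on $I\setminus J$, with $|\chi|\le1$, $|\chi'|\lesssim\delta^{-1}$ and $|\chi''|\lesssim\delta^{-2}$. The compactly supported function $\chi\phi$ satisfies $(\p_s^2+E)(\chi\phi)=\chi f-\chi''\phi+2(\chi'\phi)'$, so
\[
\chi\phi=G*(\chi f-\chi''\phi)+2G'*(\chi'\phi).
\]
By \eqref{e:L1},
\[
\sup_I|\chi\phi|\lesssim\ell\int_I|f|+(\ell\delta^{-2}+\delta^{-1})\int_J|\phi|\lesssim\ell\,\delta^{-1/2}Q_a(\phi)^{1/2}.
\]
Squaring, integrating and using \eqref{e:ell}, we obtain
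\[
\int_{\dist(s,Z)\le\delta}|\phi|^2\lesssim\ell^3\delta^{-1}Q_a(\phi)\lesssim MQ_a(\phi).
\]

\medskip
\noindent 3) Where $\dist(s,Z_j)\ge\delta_j$ for every $j$, we have $\lambda a\gtrsim\min(\lambda,\delta_1^{-2},\delta_2^{-2},\dots)\gtrsim M^{-1}$, by \eqref{e:ell}. The integral of $|\phi|^2$ over this remaining set is therefore $\lesssim M\int\lambda a|\phi|^2\le MQ_a(\phi)$. \qed

\section{Proof of Proposition \ref{p:geom}}

Let $L_s=\{sv^\perp+tv:t\in\R\}$, so that $a(s)=0$ exactly when $L_s$ misses $\omega$. Let $s_0$ be a boundary point of $\{a=0\}$. Then $L=L_{s_0}$ misses $\omega$ and is a limit of lines that meet $\omega$, so it is glancing. Put $\sigma=\beta_v$ if $L\in\Lc_1$ and $\sigma=\gamma_v$ if $L\in\Lc_2$.

\medskip
\noindent 1) Fix $p\in L\cap\p\omega$, with exponents $\eta$ and $\beta$. Let $U$ be a small open box about $p$ in the coordinates of Definition \ref{d:order}. These coordinates distort lengths by a bounded factor. For $s$ near $s_0$, the set $L_s\cap U$ is a segment on which $x$ is a fixed nonzero multiple of $s-s_0$. Consider such a segment with $x>0$ small, and put
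\[
\rho=\min(x,x^{1/\eta})=x^{1/\min(\eta,1)}.
\]

If $(x,y)\in\omega$, then $|y|\le(C_{out}x)^{1/\eta}$. Neither $(0,y)$ nor $(x,2(C_{out}x)^{1/\eta})$ lies in $\omega$, so $d(x,y)\lesssim\rho$. Thus $W\lesssim\rho^\beta$ on the segment, and $W$ vanishes there outside a set of length $\lesssim x^{1/\eta}$.

On the other hand, for a small fixed $c>0$, the rectangle
\[
\{(x',y'):|x'-x|\le2cx,\ |y'-x^{1/\eta}|\le2cx^{1/\eta}\}
\]
lies in $\Fc\subset\omega$, because $(y')^\eta/x'$ is close to $1$ on it. Hence $d(x,y)\gtrsim\rho$, and so $W\gtrsim\rho^\beta$, on the part of the segment where $|y-x^{1/\eta}|\le cx^{1/\eta}$. The two bounds give
\begin{equation}\label{e:local}
\int_{L_s\cap U}W\,dt\simeq\rho^\beta x^{1/\eta}\simeq|s-s_0|^\sigma.
\end{equation}
On the side $x<0$, Definition \ref{d:order} shows that either the integral is zero or the same argument gives \eqref{e:local} again.

\medskip
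\noindent 2) Cover the compact set $L\cap\p\omega$ by finitely many such boxes $U_i$. The set $\overline\omega\setminus\bigcup U_i$ is compact and disjoint from $L$, so it is disjoint from $L_s$ for $s$ near $s_0$. For such $s$,
\[
\max_i\int_{L_s\cap U_i}W\,dt\le Ta(s)\le\sum_i\int_{L_s\cap U_i}W\,dt.
\]
Consequently, on each side of $s_0$ and close to it, either $a\equiv0$ or $a\simeq|s-s_0|^\sigma$.

In particular, the boundary points of $\{a=0\}$ are isolated from one another. There are thus finitely many of them, and $\{a=0\}$ has finitely many components. None of these is the whole circle, since $W\not\equiv0$. If $s_0$ is an endpoint of a component of positive length, then $L$ is one-sided, and $a\simeq|s-s_0|^{\beta_v}$ on the side away from the component. If $s_0$ is an isolated zero, then $L$ is two-sided, and $a\simeq|s-s_0|^{\gamma_v}$ on both sides. \qed

\end{document}
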